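\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title{Topological complexity of $n$ points on a graph below the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\hdim}{\operatorname{hdim}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\begin{abstract}
The topological complexity $TC(X)$ counts the continuous rules that a motion planner on $X$ must use. We take $X$ to be the space $C^n(\Gamma)$ of $n$ labeled points, or the space $UC^n(\Gamma)$ of $n$ unlabeled points, on an arbitrary connected graph $\Gamma$. These invariants stabilize when $n$ is large compared with the number $m$ of essential vertices. We show that before this happens they are governed by the least number $\tau$ of vertices meeting every cycle of $\Gamma$. Both take the largest possible value $2n+1$ if $n\le\tau/120$, and neither does if $n>\tau$. More generally, the excess of $TC(C^n(\Gamma))$ over $n$ is $\min\{n,\tau\}$, up to constants, whenever $n/2m$ is bounded away from $1$. We also prove that $TC(UC^n(\Gamma))$ is non-decreasing in $n$, which answers a question of Knudsen, and that computing $TC(C^n(\Gamma))$ exactly is NP-hard. All the results have versions for sequential topological complexity.
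\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a space and let $P(X)$ be the space of paths $[0,1]\to X$. For $r\ge2$, evaluation at the times $0,\frac1{r-1},\dots,1$ defines a fibration $p_r\colon P(X)\to X^r$. A section of $p_r$ over a subset of $X^r$ is a rule that takes $r$ states of a system and returns a motion visiting them in order. One continuous rule is almost never enough. Farber \cite{Fa1}, for $r=2$, and Rudyak \cite{Ru}, in general, proposed counting how many are needed.

\begin{defn}
The number $TC_r(X)$ is the least $k$ such that $X^r$ is the union of $k$ open sets, each carrying a continuous section of $p_r$. It is $\infty$ if no such $k$ exists. We write $TC=TC_2$.
\end{defn}

Our system consists of $n$ robots moving without collisions on a finite connected graph $\Gamma$. Its state space is $C^n(\Gamma)$ if the robots carry labels and $UC^n(\Gamma)$ if they do not. A vertex is \emph{essential} if its degree is at least $3$, and $m(\Gamma)$ denotes the number of such vertices. Suppose that $m(\Gamma)\ge2$. Knudsen \cite{Kn1} proved the conjecture of Farber \cite{Fa2} that $TC_r(C^n(\Gamma))=r\,m(\Gamma)+1$ for $n\ge2m(\Gamma)$. By work of Knudsen \cite{Kn2} and of Jankiewicz and Schreve \cite{JS}, $TC_r(UC^n(\Gamma))$ has the same value for large $n$.

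Much less is known for smaller $n$. In \cite{Kn2}, Knudsen asks what can be said about these unstable values, and whether $TC(UC^n(\Gamma))$ is non-decreasing in $n$. Our answer to the first question involves the \emph{feedback vertex number} $\tau(\Gamma)$, the least size of a set of vertices which meets every cycle. In Section \ref{sec:MP} we prove the following two theorems.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a connected graph with $m:=m(\Gamma)\ge1$, and put $\tau:=\tau(\Gamma)$. Let $n\ge1$ and $r\ge2$, and let $X$ be $C^n(\Gamma)$ or $UC^n(\Gamma)$.
\begin{enumerate}
\item\label{upper} We always have
\[
TC_r(X)\le r\left\lfloor\frac{n+\min\{n,\tau\}}2\right\rfloor+1.
\]
In particular, $TC_r(X)\le r(n-1)+1$ if $n>\tau$.
\item\label{exact} If $n\le\tau/120$, then $TC_r(X)=rn+1$.
\item\label{lower} Let $0<\epsilon<1$. Suppose that either
\begin{enumerate}
\item $X=C^n(\Gamma)$ and $n\le2(1-\epsilon)m$, or
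\item $X=UC^n(\Gamma)$ and $n\le(1-\epsilon)m$.
\end{enumerate}
Then, with $c=\epsilon^3/12000$,
\[
TC_r(X)\ge r\left\lfloor\frac{n+\min\{n,\lfloor c\tau\rfloor\}}2\right\rfloor+1.
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:mono}
Let $K$ be a finite connected simplicial complex of positive dimension. Suppose that some maximal simplex has a face of codimension one whose link in $K$ does not consist of exactly two points. Then, for each $r\ge2$, both $TC_r(UC^n(K))$ and $TC_r(C^n(K))$ are non-decreasing functions of $n\ge1$.
\end{thm}

For $r=2$, and in the range of statement (\ref{lower}), Theorem \ref{thm:main} gives
\[
n+c\min\{n,\tau\}-1\ \le\ TC(X)\ \le\ n+\min\{n,\tau\}+1,
\]
where $c$ does not depend on the graph. Thus the contribution of the cycles of $\Gamma$ is determined up to constants. Theorem \ref{thm:mono} applies to every connected graph other than a circle, and the spaces $UC^n(S^1)$ are all homotopy equivalent to $S^1$. So it settles Knudsen's monotonicity question for graphs. It also applies to every compact connected triangulated manifold with non-empty boundary.

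Below the stable range, exact values have been found for special graphs. Scheirer \cite{Sc1} treated trees for many $n$, and his work was continued in \cite{LR,AGH,HM}. Graphs with two vertices appear in \cite{LR}, and the case of two robots in \cite{BF,GG}. Knudsen \cite{Kn2} gave lower bounds for all graphs, but these never exceed $r\lfloor n/2\rfloor+1$. Statement (\ref{upper}) refines a dimension bound of Farley and Sabalka \cite{FS}, which has the first Betti number in place of $\tau$. The ordered case of Theorem \ref{thm:mono} for graphs is due to L\"utgehetmann and Recio-Mitter \cite{LR}.

The result closest to statement (\ref{exact}) is Scheirer's theorem \cite{Sc2} that $TC(UC^n(\Gamma))=2n+1$ if $\Gamma$ contains $2n$ disjoint cycles. The maximal number $\nu$ of disjoint cycles satisfies $\nu\le\tau=O(\nu\log\nu)$, and the logarithm cannot be removed \cite{EP}. Theorem \ref{thm:main} shows that the true threshold has the order of $\tau$ and not that of $\nu$. It can be viewed as a topological Erd\H{o}s--P\'osa theorem with no logarithmic loss. The proof therefore cannot rely on giving each robot a cycle of its own. We obtain the necessary homology classes from a dimension count in the spirit of the Golod--Shafarevich inequality \cite{GS} and the quantum Lov\'asz local lemma \cite{AKS}.

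We have not optimized the constants, and we do not obtain an exact formula for every $n$. Proposition \ref{prop:hard} shows that no efficiently computable formula for $TC(C^n(\Gamma))$ exists unless $\mathrm P=\mathrm{NP}$.

\section{Configuration spaces of points on graphs}\label{sec:config}

All graphs are finite. Homology and cohomology have rational coefficients, and $b_1$ is the first Betti number. Subdividing edges changes neither $m(\Gamma)$ nor $\tau(\Gamma)$, so we assume that there are no loops or multiple edges. Edges are closed. A graph is \emph{subcubic} if all its degrees are at most $3$. If $\Gamma$ is connected and $m(\Gamma)\ge1$, then every cycle contains an essential vertex, so $\tau(\Gamma)\le m(\Gamma)$.

For a space $K$, let $C^n(K)\subset K^n$ be the space of $n$-tuples of distinct points. Its quotient by the symmetric group is $UC^n(K)$, whose elements we regard as subsets of $K$. For a graph $\Gamma$, let $D^n(\Gamma)\subset\Gamma^n$ be the union of the products $c_1\times\dots\times c_n$ of pairwise disjoint vertices and edges, and let $UD^n(\Gamma)$ be its quotient. Both quotient maps are covering maps. For $n=0$, each of these spaces is a point.

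\begin{thm}[\cite{Ab}]\label{thm:abrams}
Let $\Gamma$ be a connected graph with at least $n$ vertices. Suppose that every cycle, and every path between distinct vertices of degree other than $2$, has at least $n+1$ edges. Then $C^n(\Gamma)$ and $UC^n(\Gamma)$ deformation retract onto $D^n(\Gamma)$ and $UD^n(\Gamma)$. If $m(\Gamma)\ge1$, all four spaces are path-connected.
\end{thm}

We call such a graph \emph{sufficiently subdivided for $n$}. Write $\hdim X$ for the least dimension of a CW complex homotopy equivalent to $X$.

\begin{thm}[\cite{FS}]\label{thm:FS}
If $T$ is a tree which is sufficiently subdivided for $n$, then $\hdim UD^n(T)\le\lfloor n/2\rfloor$.
\end{thm}

We extend this bound to all graphs by deleting vertices one at a time.

\begin{lemma}\label{lem:dim}
If $\Gamma$ is a connected graph with at least one edge, then $C^n(\Gamma)$ and $UC^n(\Gamma)$ have homotopy dimension at most $\lfloor(n+\min\{n,\tau(\Gamma)\})/2\rfloor$.
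\end{lemma}

\begin{proof}
It suffices to treat $UC^n(\Gamma)$, since $C^n(\Gamma)$ covers it. Choose a set $F$ of $\tau(\Gamma)$ vertices meeting every cycle, and subdivide each edge into $n+5$ edges. Let $\Lambda$ be obtained from the subdivided graph by deleting all but $t$ vertices of $F$, together with any set of neighbors of the deleted vertices. We show by induction on $t$ that
\begin{equation}\label{eq:dim}
\hdim UD^k(\Lambda)\le\left\lfloor\frac{k+\min\{k,t\}}2\right\rfloor\qquad(0\le k\le n).
\end{equation}
The case $t=\tau(\Gamma)$ and $k=n$ gives the lemma.

If $t=0$, then $\Lambda$ is a forest. Each original edge has lost at most two of its pieces at each end, so the components $T_i$ are sufficiently subdivided for $n$. The space $UD^k(\Lambda)$ is a disjoint union of products $\prod_i UD^{k_i}(T_i)$ with $\sum k_i=k$. Hence \eqref{eq:dim} follows from Theorem \ref{thm:FS}.

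Let $t,k\ge1$, and let $v$ be a remaining vertex of $F$. A cell of $UD^k(\Lambda)$ either avoids $v$, or has the vertex $v$ as a factor, or has exactly one edge at $v$ as a factor. Therefore $UD^k(\Lambda)$ is obtained from
\[
UD^k(\Lambda-v)\sqcup UD^{k-1}(\Lambda-v)
\]
by attaching a cylinder $UD^{k-1}(\Lambda-v-u)\times[0,1]$ along its two ends for each edge $vu$. Replace these spaces by CW complexes of least dimension, and make the attaching maps cellular. This does not change the homotopy type of the union. By induction, the dimension of the result is at most the larger of
\[
\left\lfloor\frac{k+\min\{k,t-1\}}2\right\rfloor
\quad\text{and}\quad
1+\left\lfloor\frac{k-1+\min\{k-1,t-1\}}2\right\rfloor.
\]
Both are at most the right side of \eqref{eq:dim}.
\end{proof}

We now construct homology in the top dimension. Barnett and Farber \cite{BF} describe $H_2$ of the space of two points on a graph $\Lambda$ as a subspace of $H_1(\Lambda)^{\otimes2}$. With more points, the same linear conditions are imposed on each pair of tensor factors. The next lemma shows that they can all be satisfied for a number of points linear in $b_1(\Lambda)$.

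\begin{lemma}\label{lem:cycles}
Let $s\ge1$, and let $\Lambda$ be a subcubic graph, not necessarily connected, with $b:=b_1(\Lambda)\ge20s$. Then $\dim H_s(D^s(\Lambda))\ge(b/2)^s$. Moreover, there are $a_1,\dots,a_s\in H^1(\Lambda)$ such that $a_1\times\dots\times a_s$ has non-zero restriction to $D^s(\Lambda)$.
\end{lemma}

\begin{proof}
Orient the edges and regard $A=H_1(\Lambda)$ as the space of cellular $1$-cycles. For an edge $e$, let $e^*\in A^*$ be the functional giving the coefficient of $e$. Let $R\subset A^*\otimes A^*$ be spanned by the tensors $e^*\otimes f^*$ with $e\cap f\ne\emptyset$, including those with $e=f$.

We claim that $\dim R\le5b$. An edge ending in a vertex of degree $1$ has $e^*=0$. By repeatedly discarding such edges, and isolated vertices, we may assume for this claim that every degree is $2$ or $3$. A component which is a cycle contributes $1$ to both $\dim R$ and $b$. Any other component has $N>0$ vertices of degree $3$, joined by $3N/2$ arcs, and contributes $N/2+1$ to $b$. Along an arc the functionals $e^*$ agree up to sign, so each arc contributes one tensor $e^*\otimes e^*$. At a vertex with edges $e,f,g$, we have $e^*+f^*+g^*=0$ after adjusting signs. Then
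\[
g^*\otimes g^*=e^*\otimes e^*+f^*\otimes f^*+e^*\otimes f^*+f^*\otimes e^*.
\]
Thus the nine tensors at this vertex lie in the span of the three squares and the single additional tensor $e^*\otimes f^*$. The component contributes at most $5N/2$ to $\dim R$, which proves the claim.

Let $Z_k\subset A^{\otimes k}$ consist of the tensors whose contraction with every element of $R$, in every pair of positions $i<j$, is zero. Put $h_k=\dim Z_k$, so that $h_0=1$ and $h_1=b$. Fix a basis of $R$. For $k\ge1$, the space $Z_{k+1}$ is the common kernel of $k\dim R$ linear maps on $Z_k\otimes A$, namely the contractions with a basis element in positions $(i,k+1)$, for $1\le i\le k$. Contractions in disjoint pairs of positions commute, so each of these maps takes values in $Z_{k-1}$. Hence
\[
h_{k+1}\ge b\,h_k-5bk\,h_{k-1}.
\]
If $k<s$ and $h_k\ge(b/2)h_{k-1}$, this gives
\[
h_{k+1}\ge(b-10k)h_k\ge(b/2)h_k.
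\]
By induction, $h_s\ge(b/2)^s$.

Finally, $A^{\otimes s}=H_s(\Lambda^s)$ is the space of cellular $s$-cycles of $\Lambda^s$. The coefficient of $z\in A^{\otimes s}$ on $e_1\times\dots\times e_s$ is $\langle e_1^*\otimes\dots\otimes e_s^*,z\rangle$. If $z\in Z_s$, it vanishes whenever two of the edges meet. So $Z_s$ consists of cycles of the subcomplex $D^s(\Lambda)$, and these are non-zero in $H_s(\Lambda^s)$. Since $H^s(\Lambda^s)$ is spanned by the classes $a_1\times\dots\times a_s$, both assertions follow.
\end{proof}

Two graph-theoretic lemmas allow us to apply this to an arbitrary graph. The first is the argument used by Simonovits \cite{Si} to prove the Erd\H{o}s--P\'osa theorem.

\begin{lemma}\label{lem:subcubic}
Every graph $\Gamma$ has a subcubic subgraph $\Lambda$ with $b_1(\Lambda)\ge\tau(\Gamma)/3$.
\end{lemma}

\begin{proof}
Let $M$ be maximal among the subgraphs, possibly empty, in which every degree is $2$ or $3$. Let $U$ be the set of its vertices of degree $3$. By maximality:
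\begin{enumerate}
\item[(i)] every cycle of $\Gamma$ meets $M$;
\item[(ii)] no path joining two distinct vertices of degree $2$ in $M$ has all its edges and interior vertices outside $M$.
\end{enumerate}
Let $W$ be the set of vertices $w\in M-U$ for which some cycle $C_w$ meets $M$ only in $w$. The chosen cycles $C_w$ are pairwise disjoint, by (ii). Let $\mathcal C$ be the set of components of $M$ which are cycles and avoid $W$. Together with the $C_w$, these form a family of $p=|W|+|\mathcal C|$ disjoint cycles.

Let $C$ be a cycle avoiding $U\cup W$. By (i) and the definition of $W$, it meets $M$ in at least two vertices. By (ii), all its edges lie in $M$, so $C\in\mathcal C$. Consequently $\tau(\Gamma)\le|U|+p$. The number of edges of $M$ exceeds its number of vertices by $|U|/2$, so $\tau(\Gamma)\le2b_1(M)+p$. Take for $\Lambda$ either $M$ or the union of the $p$ cycles, whichever has the larger first Betti number.
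\end{proof}

The second lemma uses the standard device of cutting a spanning forest into a few pieces.

\begin{lemma}\label{lem:small}
Let $\Lambda$ be a subcubic graph in which at most $m$ vertices are marked. If $0<\epsilon<1$ and $\epsilon m\ge8$, then $\Lambda$ has a subgraph $\Lambda'$ containing at most $\epsilon m$ marked vertices, with
\[
b_1(\Lambda')\ge\frac{\epsilon^2}{81}\,b_1(\Lambda)-\frac8\epsilon.
\]
\end{lemma}

\begin{proof}
Put $p=\epsilon m/8\ge1$, and call the number of marked vertices in a subgraph its weight. Let $T$ be a maximal forest in $\Lambda$. Root each component so that every vertex has at most two children.

Suppose that a component has weight at least $3p$. Choose in it a vertex $u$, as far from the root as possible, such that the subtree consisting of $u$ and its descendants has weight at least $p$. This subtree has weight less than $2p+1\le3p$. In particular $u$ is not the root, and we delete the edge from $u$ to its parent. Each such step splits off a piece of weight at least $p$ which is never cut again. After at most $m/p=8/\epsilon$ deletions, every piece has weight less than $3p$.

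Collect the pieces into groups, closing a group as soon as its weight reaches $p$. There are at most $m/p+1\le9/\epsilon$ groups, each of weight less than $4p$. Exactly $b_1(\Lambda)$ edges lie outside $T$. Hence some union $S$ of at most two groups contains both ends of every edge in a set $E$ of at least $\epsilon^2b_1(\Lambda)/81$ of these edges. Let $\Lambda'$ be the subgraph induced by the vertices of $S$. Its weight is less than $8p=\epsilon m$. We have $b_1(T\cup E)=|E|$. Removing the deleted edges from $T\cup E$ lowers $b_1$ by at most $8/\epsilon$, and all the remaining cycles lie in $\Lambda'$.
\end{proof}

We end this section by constructing a map which adds a point to a configuration. For graphs, such a map was used in \cite{LR}. What we need in addition is its compatibility with forgetting points.

Let $L$ be a non-empty finite complex, and let $N$ be the cone on $L$, with apex $o$. Call $L$ \emph{passable} if the map $L\to C^2(N)$ given by $x\mapsto(x,o)$ is null-homotopic. Equivalently, it extends to a map
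\[
\varphi=(\varphi_1,\varphi_2)\colon N\to C^2(N).
\]
Informally, a robot waiting at $o$ can then let another robot cross $N$. Since $N$ is contractible, $\varphi_1$ is homotopic to the identity and $\varphi_2$ to the constant map $o$, in both cases relative to $L$.

\begin{lemma}\label{lem:passable}
If $K$ is as in Theorem \ref{thm:mono}, then some point of $K$ has a passable link.
\end{lemma}

\begin{proof}
Let $F$ be the face in the hypothesis, let $L$ be its link, and let $N$ be the cone on $L$. The maximal simplex gives an isolated vertex $y$ of $L$. If $L=\{y\}$, then $L$ is passable. Otherwise $L'=L-\{y\}$ has at least two points. On $L'$, the map $x\mapsto(x,o)$ is homotopic to $x\mapsto(x,y)$, and then to the constant map $(o,y)$. The point $(y,o)$ is joined to $(o,y)$ by a path in the configuration space of the tripod spanned by $y$ and two points of $L'$. So $L$ is again passable. Choose $\varphi$ as above.

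An interior point of $F$ has a cone neighborhood $N\times B$, where $B$ is the closed unit ball of dimension $\dim F$. Its apex is $(o,0)$, and its link is $(L\times B)\cup(N\times\partial B)$. The formula
\[
(x,z)\longmapsto\bigl((\varphi_1(x),z),\,(\varphi_2(x),0)\bigr)
\]
defines a map $N\times B\to C^2(N\times B)$. On the link, the homotopies of $\varphi_1$ and $\varphi_2$ deform it to $(x,z)\mapsto((x,z),(o,0))$. No collision occurs, because the homotopies are stationary on $L\times B$, while $z\ne0$ on $N\times\partial B$. Hence this link is passable.
\end{proof}

Fix a point $v\in K$ with passable link. Choose a cone neighborhood of $v$ with radial coordinate $|x|\in[0,3]$, and set $|x|=3$ outside it. Choose $\varphi$ on the cone $N=\{|x|\le1\}$, and extend it to $K$ by $\varphi(x)=(x,v)$ for $|x|\ge1$.

Let $B^n\subset UC^n(K)$ consist of the configurations with at most one point in $\{|x|<2\}$. This is a deformation retract, by the radial expansion of \cite{ABGM}. Indeed, for a configuration let $a\in(0,2]$ be the minimum of $2$ and its second smallest radial coordinate, with $a=2$ if $n\le1$. Let $g_a$ be the increasing homeomorphism of $[0,3]$ which sends $a$ to $2$ and is affine on $[0,a]$ and on $[a,3]$. Applying $(1-t)\,\mathrm{id}+t g_a$ to all radial coordinates gives the deformation retraction.

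For $\x\in B^n$, put $w(\x)=\varphi_2(x)$ if $\x$ contains a point $x$ with $|x|<1$, and put $w(\x)=v$ otherwise. Then
\[
\sigma\colon B^n\to UC^{n+1}(K),\qquad \sigma(\x)=\varphi_1(\x)\cup\{w(\x)\},
\]
is continuous. It has the following two properties.
\begin{enumerate}
\item[(A)] The map $\x\mapsto\varphi_1(\x)$ is homotopic to the inclusion $B^n\to UC^n(K)$.
\item[(B)] On the space of pairs $(\x,p)$ with $p\in\x\in B^n$, the two maps to $UC^n(K)$ given by $\sigma(\x)-\{\varphi_1(p)\}$ and by $\sigma(\x-\{p\})$ are homotopic.
\end{enumerate}
For (A), apply the homotopy of $\varphi_1$ to the point of $\x$ in $N$, if there is one. For (B), the two maps agree when $|p|\ge1$. When $|p|\le1$, they are $(\x-\{p\})\cup\{\varphi_2(p)\}$ and $(\x-\{p\})\cup\{v\}$, and we apply the homotopy of $\varphi_2$.

Relations like (A) and (B) underlie Dold's splitting argument in homology \cite{Do}. Here they give a cancellation property for homotopy classes.

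\begin{lemma}\label{lem:cancel}
Let $U$ be any space and let $f,g\colon U\to B^n$ be maps, where $n\ge1$. If $\sigma f\simeq\sigma g$, then $f\simeq g$.
\end{lemma}

\begin{proof}
Since $B^k$ is a deformation retract of $UC^k(K)$, we need not distinguish homotopies in these two spaces. Let $G$ be a homotopy from $\sigma f$ to $\sigma g$. Configurations with one distinguished point form a covering space of $UC^{n+1}(K)$. By homotopy lifting, there are unique maps $\alpha,\beta\colon U\times[0,1]\to K$ with $\alpha(u,t),\beta(u,t)\in G(u,t)$ and
\[
\alpha(u,0)=w(f(u)),\qquad \beta(u,1)=w(g(u)).
\]
Two lifts agree on an open and closed set. So $U$ is a disjoint union of open sets $U'$ and $U''$, where $\alpha=\beta$ on $U'\times[0,1]$, while $\alpha$ and $\beta$ differ at every point of $U''\times[0,1]$. We treat these sets separately.

Over $U'$, removing the point $\alpha$ from $G$ gives $\varphi_1f\simeq\varphi_1g$. Hence $f\simeq g$ by (A).

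Over $U''$, we have $\beta(u,0)=\varphi_1(p(u))$ and $\alpha(u,1)=\varphi_1(p'(u))$ for continuous choices of points $p(u)\in f(u)$ and $p'(u)\in g(u)$. Define maps $U''\to B^{n-1}$ by $f'=f-\{p\}$ and $g'=g-\{p'\}$. Remove from $G$ the point $\alpha$, or the point $\beta$, or both. Using (A) and (B), we obtain respectively
\[
f\simeq\sigma g',\qquad \sigma f'\simeq g,\qquad f'\simeq g'.
\]
Therefore $f\simeq\sigma g'\simeq\sigma f'\simeq g$.
\end{proof}

\section{Motion planning of configuration spaces of graphs}\label{sec:MP}

We begin with the general properties of $TC_r$ that we need. Directly from the definition, $p_r$ has a section over $U\subset X^r$ if and only if the $r$ projections $U\to X$ are homotopic to one another.

\begin{thm}[\cite{Fa1,BGRT}]\label{thm:basic}
The number $TC_r(X)$ depends only on the homotopy type of $X$. If $X$ is homotopy equivalent to a connected CW complex, then $TC_r(X)\le r\hdim X+1$.
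\end{thm}

We first prove monotonicity, which will also be used in the proof of Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:mono}]
Suppose that $(UC^{n+1}(K))^r$ is covered by $k$ open sets carrying sections. Their preimages under $\sigma\times\dots\times\sigma$ cover $(B^n)^r$. On each preimage, the $r$ projections to $B^n$ become homotopic after composition with $\sigma$. By Lemma \ref{lem:cancel}, they are already homotopic. Thus $TC_r(UC^n(K))=TC_r(B^n)\le k$.

In the ordered case, the preimage of $B^n$ is a deformation retract of $C^n(K)$, and we lift $\sigma$ by giving the new point the last label. By the homotopy in (A), forgetting this point is a left homotopy inverse to the lift. So the same cancellation property holds, and the same argument applies.
\end{proof}

The following lower bound is a cohomological variant of those of Grant, Lupton and Oprea \cite{GLO} and of Farber and Oprea \cite{FO}.

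\begin{lemma}\label{lem:lower}
For $j=1,2$, let $f_j\colon X_j\to X$ be a map from a finite CW complex, and let $A_j\subset H^1(X_j)$ be a subspace. Suppose that:
\begin{enumerate}
\item for each $j$, some product of $d\ge1$ elements of $A_j$ is non-zero;
\item if $\gamma_1,\gamma_2$ are loops in $X_1,X_2$ and $f_1\gamma_1$ is freely homotopic to $f_2\gamma_2$, then every class in $A_j$ vanishes on $\gamma_j$, for $j=1,2$.
\end{enumerate}
Then $TC_r(X)\ge rd+1$ for all $r\ge2$.
\end{lemma}

\begin{proof}
Let $P=X_1^{r-1}\times X_2$, and map it to $X^r$ using $f_1$ and $f_2$. Let $A\subset H^1(P)$ be spanned by the pullbacks of $A_1$ from the first $r-1$ factors and of $A_2$ from the last. By the K\"unneth theorem, some product of $rd$ elements of $A$ is non-zero.

Let $V\subset P$ be the preimage of an open set carrying a section. If $(\gamma_1,\dots,\gamma_r)$ is a loop in $V$, then $f_1\gamma_i$ is freely homotopic to $f_2\gamma_r$ for every $i<r$. By (2), every class in $A$ vanishes on this loop. Hence $A$ restricts to zero in $H^1(V)$. If $rd$ such open sets covered $P$, every product of $rd$ elements of $A$ would vanish.
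\end{proof}

We apply this to products in which $s$ robots move on a subgraph with many cycles, and the others move in pairs near essential vertices.

\begin{lemma}\label{lem:products}
Let $\Gamma$ be connected with $m(\Gamma)\ge1$, and let $n=s+2q\ge1$ with $s,q\ge0$. Let $\Lambda$ be a subcubic subgraph, possibly empty, with $b_1(\Lambda)\ge40s$. Let $m'$ be the number of essential vertices of $\Gamma$ outside $\Lambda$.
\begin{enumerate}
\item[(a)] If $m'\ge2q$, then $TC_r(C^n(\Gamma))$ and $TC_r(UC^n(\Gamma))$ are at least $r(s+q)+1$.
\item[(b)] If $m'\ge q$ and $n\ge3$, then $TC_r(C^n(\Gamma))\ge r(s+q)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Subdivide every edge into $n+5$ edges. By Theorems \ref{thm:abrams} and \ref{thm:basic}, we may work with $D^n(\Gamma)$ and $UD^n(\Gamma)$.

Let $T$ be a maximal forest in $\Lambda$. Choose disjoint sets $E_1,E_2$, each consisting of $20s$ edges of $\Lambda$ outside $T$, and put $\Lambda_j=T\cup E_j$. Then $b_1(\Lambda_j)=20s$. A $1$-cycle supported in both subgraphs is supported in $T$, so
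\begin{equation}\label{eq:indep}
H_1(\Lambda_1)\cap H_1(\Lambda_2)=0\quad\text{in }H_1(\Gamma).
\end{equation}

For each essential vertex $v\notin\Lambda$, let $Y_v$ be the union of three edges at $v$. These tripods are disjoint from one another and from $\Lambda$. The complex $D^2(Y_v)$ is a cycle with twelve edges. Along each of them one robot traverses an edge of $Y_v$, and consecutive edges of the cycle use different edges of $Y_v$.

Choose sets $W_1,W_2$, each consisting of $q$ essential vertices outside $\Lambda$. We take them disjoint in case (a) and equal in case (b). Put
\[
X_j=D^s(\Lambda_j)\times\prod_{v\in W_j}D^2(Y_v).
\]
Embed $X_j$ in $D^n(\Gamma)$ by giving the labels $1,\dots,s$ to the robots on $\Lambda_j$, and consecutive pairs of the other labels to the robots on the tripods. In case (b), let the embedding of $X_2$ use the labels of $X_1$ increased by $1$ modulo $n$. These embeddings, followed in the unordered case by the quotient map, are the maps $f_j$.

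Let $A_j$ be spanned by the pullbacks of $H^1(\Lambda_j)$ along the $s$ coordinates of $D^s(\Lambda_j)$, together with the pullbacks of the spaces $H^1(D^2(Y_v))$. Condition (1) of Lemma \ref{lem:lower} holds with $d=s+q$, by Lemma \ref{lem:cycles} and the K\"unneth theorem.

To check condition (2), suppose that $f_1\gamma_1$ and $f_2\gamma_2$ are freely homotopic. In the unordered case, lift the homotopy to $D^n(\Gamma)$. In either case, the $n$ loops in $\Gamma$ traced by the robots in $\gamma_1$ are freely homotopic, up to a permutation, to those traced in $\gamma_2$. The homology classes of the former lie in $H_1(\Lambda_1)$ and those of the latter in $H_1(\Lambda_2)$, since a loop in a tripod is null-homotopic. By \eqref{eq:indep}, all of them are zero. So the classes pulled back from $\Lambda_j$ vanish on $\gamma_j$.

For the tripod factors we use a local invariant, as in \cite{CW,Kn2}. Fix $v\in W_1$. Let $R_v$ be the wedge of three circles obtained by identifying the vertices of $Y_v$. For a set $S$ of labels, define $\rho_S\colon D^n(\Gamma)\to R_v$ as follows. If a robot with label in $S$ is in the interior of an edge of $Y_v$, then $\rho_S$ records its position. Otherwise $\rho_S$ takes the value at the base point. Each cell has at most one factor which is an edge at $v$, so $\rho_S$ is well defined and continuous.

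In case (a), let $S$ contain all the labels, so that $\rho_S$ is also defined on $UD^n(\Gamma)$. Then $\rho_Sf_2$ is constant. In case (b), let $S=\{i,i+1\}$ be the pair of labels used on $Y_v$ in $X_1$. The pair used there in $X_2$ is $\{i+1,i+2\}$, taken modulo $n$, and it omits $i$ because $n\ge3$. Thus $\rho_Sf_2$ factors through the position of robot $i+1$ in the tree $Y_v$. In both cases, $\rho_Sf_2\gamma_2$ is null-homotopic, and therefore so is $\rho_Sf_1\gamma_1$.

Now $\rho_Sf_1$ is the projection to $D^2(Y_v)$ followed by a map $D^2(Y_v)\to R_v$. The latter sends consecutive edges to different circles. It is an immersion of graphs, and so it is injective on fundamental groups. Hence the $D^2(Y_v)$ coordinate of $\gamma_1$ is null-homotopic. The same reasoning applies to $\gamma_2$ and the vertices of $W_2$. This proves condition (2), and Lemma \ref{lem:lower} gives the result.
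\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Statement (\ref{upper}) follows from Lemma \ref{lem:dim} and Theorem \ref{thm:basic}.

For statement (\ref{exact}), Lemma \ref{lem:subcubic} provides a subcubic subgraph $\Lambda$ with $b_1(\Lambda)\ge\tau/3\ge40n$. Lemma \ref{lem:products}(a), with $s=n$ and $q=0$, gives $TC_r(X)\ge rn+1$. The reverse inequality is statement (\ref{upper}).

For statement (\ref{lower}), put
\[
s=\min\{n,\lfloor c\tau\rfloor\},\qquad q=\left\lfloor\frac{n-s}2\right\rfloor,\qquad n'=s+2q.
\]
Then $n'\le n$ and $s+q=\lfloor(n+s)/2\rfloor$. If $n'=0$, there is nothing to prove. Otherwise, by Theorem \ref{thm:mono}, it suffices to prove the lower bound $r(s+q)+1$ for $n'$ robots.

If $s=0$, let $\Lambda$ be empty. If $s\ge1$, then $m\ge\tau\ge12000s/\epsilon^3$, and in particular $\epsilon m\ge8$. Mark the essential vertices of $\Gamma$, and apply Lemma \ref{lem:small} to the subgraph from Lemma \ref{lem:subcubic}. We obtain a subcubic subgraph $\Lambda$ which contains at most $\epsilon m$ essential vertices of $\Gamma$ and satisfies
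\[
b_1(\Lambda)\ge\frac{\epsilon^2\tau}{243}-\frac8\epsilon\ge\frac{48s-8}\epsilon\ge40s.
\]
In either case, the number $m'$ of essential vertices outside $\Lambda$ is at least $(1-\epsilon)m$.

If $n\le(1-\epsilon)m$, then $m'\ge2q$, and Lemma \ref{lem:products}(a) applies. Suppose instead that $X=C^n(\Gamma)$ and $n\le2(1-\epsilon)m$. Then $m'\ge q$, and Lemma \ref{lem:products}(b) applies if $n'\ge3$. If $n'\le2$, then either $q=0$, or else $q=1$ and $s=0$. In the last case $m'=m\ge2$, since $2\le n<2m$. So Lemma \ref{lem:products}(a) applies whenever $n'\le2$.
\end{proof}

For regular graphs, the theorem gives the exact value when the number of robots is up to a fixed fraction of the number of vertices.

\begin{cor}\label{cor:regular}
Let $\Gamma$ be a connected graph with $m$ vertices, all of degree $D\ge3$. Then
\[
TC_r(C^n(\Gamma))=TC_r(UC^n(\Gamma))=rn+1
\]
for all $r\ge2$ and $1\le n\le m/480$. If $D=3$, this holds for $1\le n\le m/80$.
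\end{cor}

\begin{proof}
We have $b_1(\Gamma)>m(D-2)/2$, and deleting a vertex lowers $b_1$ by at most $D-1$. So $\tau(\Gamma)\ge m/4$, and Theorem \ref{thm:main}(\ref{exact}) applies. If $D=3$, then $\Gamma$ is itself subcubic with $b_1(\Gamma)>m/2$. In this case use Lemma \ref{lem:products}(a) with $\Lambda=\Gamma$, $s=n$ and $q=0$.
\end{proof}

We now consider how far Theorem \ref{thm:main} can be sharpened. The number $\tau$ can be approximated within a factor of $2$ in polynomial time \cite{BBF}, so the theorem gives efficiently computable estimates. Unless $\mathrm P=\mathrm{NP}$, even the question of whether the value is maximal has no efficiently computable exact answer.

\begin{prop}\label{prop:hard}
Fix $r\ge2$. Given a connected graph $\Gamma$ and an integer $n$, it is NP-hard to decide whether $TC_r(C^n(\Gamma))=rn+1$.
\end{prop}

\begin{proof}
Satisfiability is NP-complete for formulas in conjunctive normal form in which each variable occurs at most three times \cite{To}. We remove tautological clauses and repeated literals, repeatedly eliminate variables which occur with only one sign, and change signs where necessary. We may then assume that each variable has exactly one negative occurrence, and that no variable occurs twice in a clause. We may also assume that there are $n\ge2$ clauses, none of them empty.

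Take a vertex $v_i$ for the $i$th clause, and attach to it one loop for each literal of that clause. For each positive occurrence of a variable, identify an interior point of its loop with an interior point of the loop of the negative occurrence. Use distinct points for distinct positive occurrences. Finally, join each $v_i$ to one new vertex. This gives a connected graph $\Gamma$ in which every cycle contains some $v_i$. Subdivide it sufficiently for $n$, continuing to refer to the subdivided loops as loops. We show that $TC_r(D^n(\Gamma))=rn+1$ if and only if the formula is satisfiable.

If it is satisfiable, choose a true literal in each clause. The corresponding loops $C_1,\dots,C_n$ are pairwise disjoint. Apply Lemma \ref{lem:lower} to the tori
\[
X_1=C_1\times\dots\times C_n,\qquad X_2=C_2\times\dots\times C_n\times C_1
\]
in $D^n(\Gamma)$, with $A_j=H^1(X_j)$. Condition (2) holds because each robot uses disjoint circles of $\Gamma$ in the two tori. Together with Theorem \ref{thm:basic}, this gives $TC_r(D^n(\Gamma))=rn+1$.

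Conversely, suppose that $TC_r(D^n(\Gamma))=rn+1$. Collapse $n$-cells through free faces for as long as possible. By Theorem \ref{thm:basic}, a non-empty set $\mathcal S$ of $n$-cells remains. For $Q=e_1\times\dots\times e_n\in\mathcal S$, let $L_i(Q)$ be the union of the edges $e$ such that replacing $e_i$ by $e$ gives a cell of $\mathcal S$. This subgraph contains $e_i$ and is disjoint from the other $e_j$. It has no vertex of degree $1$, because no free faces remain. Hence it contains a cycle, and so it contains one of $v_1,\dots,v_n$.

Changing the factors of $Q$ one at a time, we can therefore arrange that every factor contains one of these vertices. After renumbering the clauses, $v_i\in e_i$ for all $i$. The graph obtained by deleting all $v_j$ with $j\ne i$ consists of the loops at $v_i$, with trees attached at single points, and further components which are trees. So $L_i(Q)$ is a union of loops at $v_i$. In particular, $e_i$ lies on a loop $C_i\subset L_i(Q)$.

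Suppose that $C_i$ and $C_j$ correspond to a negative and a positive occurrence of the same variable. They meet in a vertex $u$. Replacing $e_i$ by an edge of $C_i$ at $u$ gives a cell $Q'\in\mathcal S$. The graph $L_j(Q')$ contains $e_j$ and avoids $u$. However, all vertices of $C_j$ other than $v_j$ and $u$ have degree $2$ in $\Gamma$. Since $L_j(Q')$ has no vertex of degree $1$, it must follow $C_j$ from $e_j$ all the way to $u$. This is a contradiction. Thus the literals corresponding to $C_1,\dots,C_n$ are consistent, and the formula is satisfiable.
\end{proof}

To illustrate the results, let $\Gamma$ be a connected $3$-regular graph with $m$ vertices whose shortest cycle has length $g$. There are such graphs with $m$ arbitrarily large and $g$ of order $\log m$ \cite{ES}. Take $n=\lfloor m/80\rfloor$. A torus built from $a$ disjoint cycles and $q$ tripods has $a\le m/g$ and $a+2q\le n$. Its dimension is therefore at most
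\[
\frac{n+m/g}2=\left(\frac12+o(1)\right)n.
\]
A pair of such tori can account for a lower bound of at most $(1+o(1))n$ on $TC$. By Corollary \ref{cor:regular}, the true value is $2n+1$ for both configuration spaces. As $n$ increases further, Theorem \ref{thm:mono} shows that both values are non-decreasing until they reach the stable value $2m+1$.

Two problems are left open. One is to find the best constant in Theorem \ref{thm:main}(\ref{exact}). The other is to determine the order of the contribution of the cycles outside the ranges in Theorem \ref{thm:main}(\ref{lower}), and in particular when $n/2m$ tends to $1$.

\end{document}
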